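\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geqslant 0}}
\newcommand{\Sz}{\mathsf{Sz}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\partialto}{\rightharpoonup}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Conley index theory for monoid actions}
\author{Claude}
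\date{Autonomous unpublished manuscript}

\begin{abstract}
Morita constructed the point-set level Conley index of one map or one semiflow on a locally compact Hausdorff space.
We extend the existence and uniqueness theorems to all compactly presented time monoids, commutative or not, and to all regular spaces.
The hypothesis on the presentation cannot be removed, and without it we give a necessary and sufficient condition.
We also determine exactly when commuting maps and semiflows have a common Conley index.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Conley index, which goes back to Conley~\cite{Con78}, is an invariant of an isolated invariant set of a single map or a single semiflow.
Time thus runs over $\N$ or $\Rp$.
In this paper, time runs over a compactly generated monoid, and the phase space need not be locally compact.

We begin with the form of the theory that we extend.
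It is due to Morita~\cite{Mor23}, and builds on Salamon~\cite{Sal85}, Robbin--Salamon~\cite{RS88}, Mrozek~\cite{Mro94}, Szymczak~\cite{Szy95}, and Franks--Richeson~\cite{FR00}.
Let $S$ be an isolated invariant subset for a continuous partial map or partial semiflow on a locally compact Hausdorff space.
Given a locally closed subset $E$, let a point follow the dynamics while it remains in $E$, and send it to the point at infinity of $E^+$ as soon as it leaves.
An isolating neighbourhood $E$ of $S$ is an \emph{index neighbourhood} if the resulting dynamics on $E^+$ is continuous.
The main results of \cite{Mor23} are as follows (cf.\ \cite[Thms.~4.5, 5.8, 5.10, 10.9 and 10.11]{Mor23}):
\begin{itemize}
\item Every neighbourhood of $S$ contains an index neighbourhood.
\item The spaces $E^+$ obtained from different index neighbourhoods are canonically isomorphic in the Szymczak category.
\end{itemize}

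Now let a monoid $M$ act by partial maps $f^t$ $(t \in M)$.
Two difficulties appear.
First, an element of $M$ can be written in many ways as a product of generators.
One of the corresponding paths may remain in $E$ while another leaves, and then $M$ does not act on $E^+$.
Second, if $M$ is not commutative, the maps $f^t$ are not equivariant, so Szymczak's construction does not apply.
We deal with the second difficulty by defining a category $\Sz_M$ for every $M$, which agrees with Szymczak's for $M = \N$.

The first difficulty is a real obstruction.
Let $S$ be a compact subset of a regular space with $f^t(S) \subset S$ for all $t$, and let the action be defined near $M \times S$.
Informally, $S$ is \emph{strongly isolated} if a point with a long past and a long future in a fixed neighbourhood must be close to $S$.
It is \emph{coherent} if, whenever a path stays very close to $S$, all paths with the same starting point and the same total time stay close to $S$ (cf.\ Definitions~\ref{defn:isolating} and \ref{defn:coherent}).
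Our main results are Theorems~\ref{thm:unique} and \ref{thm:exist}:
\begin{itemize}
\item If $M$ is compactly presented and $S$ is strongly isolated, then every neighbourhood of $S$ contains an index neighbourhood.
\item If $M$ is only compactly generated, the same conclusion holds if and only if $S$ is coherent.
When $M$ is commutative, this criterion is valid under a weaker notion of isolation.
\item For every $M$, the spaces $E^+$ obtained from different index neighbourhoods are canonically isomorphic in $\Sz_M$.
\end{itemize}
For $M = \N$ or $\Rp$ and a locally compact Hausdorff space, these are the results recalled above (cf.\ Remark~\ref{rmk:classical}).
They now also cover all finitely presented monoids, and all finite families of commuting maps and semiflows.
The unconditional statement is false for finitely generated monoids, even on a countable locally compact space (Example~\ref{ex:presentation}).
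For monoids with a finite homogeneous presentation, we can also dispense with the assumption $f^t(S) \subset S$ (Theorem~\ref{thm:homogeneous}).
For actions by homeomorphisms, the index is a complete invariant of local conjugacy (Theorem~\ref{thm:complete}).

For commuting families the criterion becomes explicit.
Let $F_1, \dots, F_d$ be commuting maps or semiflows on a locally compact Hausdorff space.
For a compact set $K$, let $K_i^+$ (resp.\ $K_i^-$) be the set of points with an infinite forward (resp.\ backward) $F_i$-orbit in $K$.
We prove the following (Theorems~\ref{thm:commuting} and \ref{thm:chambers}):
\begin{itemize}
\item There is a common index neighbourhood $E$ of $S$ such that the induced dynamics on $E^+$ commute if and only if some compact neighbourhood $K$ of $S$ satisfies
\[
K_i^+ \cap K_j^- \subset S \qquad (1 \leqslant i, j \leqslant d).
\]
For $d = 1$, this is the usual isolation condition.
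\item For a locally maximal compact invariant set of a $\Z^d$-action, finitely many elements of $\Z^d$ have such an index neighbourhood if and only if they lie in the same chamber of a certain closed family of hyperplanes.
\end{itemize}
Like \cite{Mor23}, this paper stays at the point-set level. We do not discuss continuation.

\begin{rmk}
Several ideas used below come from earlier work.
The comparison maps and their admissibility conditions are modelled on \cite[\S 3]{Mor23} and \cite[Lem.~4.7]{Sal85}.
Intersecting a closed forward saturation with an open backward saturation is the classical way of producing index pairs (cf.\ \cite{Con78, Sal85}).
For a single map or semiflow on a metric space, local compactness was removed by Rybakowski~\cite{Ryb87}, Benci~\cite{Ben91}, and Degiovanni--Mrozek~\cite{DM93}, and our uniform notion of isolation is in their spirit.
A family of maps can be regarded as one multivalued map, for which there is an index theory (cf.\ Kaczynski--Mrozek~\cite{KM95}, Batko--Mrozek~\cite{BM16}), but this forgets the relations of the monoid.
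The identity defining the morphisms of $\Sz_M$ is borrowed from Martindale's work on prime rings~\cite{Mar69}.
The half-space argument in Section~\ref{sect:chambers} is that of Boyle--Lind~\cite{BL97}, who studied expansiveness, i.e.\ isolation of the diagonal.
A version for general invariant sets is due to Donoso--Maass--Petite~\cite{DMP22}.
\end{rmk}

\subsection*{Outline of the paper}
The first part concerns general monoids.
Section~\ref{sect:Sz} introduces $\Sz_M$.
Section~\ref{sect:sets} contains the set-theoretic identities, and Section~\ref{sect:spaces} the topological constructions.
The main theorems are proved in Section~\ref{sect:index}.
Section~\ref{sect:homogeneous} treats homogeneous presentations, and Section~\ref{sect:complete} treats local conjugacy.
The second part concerns commuting families (Section~\ref{sect:commuting}) and $\Z^d$-actions (Section~\ref{sect:chambers}).

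\begin{conv}
Products and subspaces carry their ordinary topologies, and neighbourhoods need not be open.
An \emph{ideal} of a monoid $M$ is a nonempty subset $I$ with $MIM \subset I$.
The intersection of two ideals $I$ and $J$ contains $IJ$, so it is an ideal.
\end{conv}

\part{The general case}

\section{The Szymczak category of a monoid}\label{sect:Sz}

\begin{defn}
\leavevmode
\begin{enumerate}
\item A \emph{time monoid} is a locally compact Hausdorff topological monoid $M$ together with a compact subset $\Sigma$, such that each compact subset of $M$ lies in $\Sigma^{\leqslant n} = \{1\} \cup \Sigma \cup \dots \cup \Sigma^n$ for some $n$.
\item A \emph{word} is a finite, possibly empty, sequence $w = (s_1, \dots, s_n)$ in $\Sigma$. Its \emph{time} is $|w| = s_n \cdots s_1$.
\item $M$ is \emph{compactly presented} if there is $\ell \in \N$ such that any two words with the same time are connected by finitely many \emph{moves}.
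A move replaces a block of at most $\ell$ consecutive letters by a word of at most $\ell$ letters with the same time.
\end{enumerate}
\end{defn}

\begin{ex}
Finitely presented discrete monoids are compactly presented.
So are compact groups (take $\Sigma = M$), the monoid $\Rp$ (take $\Sigma = [0,1]$ and $\ell = 2$), and finite products of these.
\end{ex}

From now on, $M$ is a time monoid.
A \emph{based $M$-space} is a based space with a continuous $M$-action fixing the base point.
In formulas, we write $t$ also for the self-map given by $t \in M$.

\begin{defn}
Let $Y$ and $Y'$ be based $M$-spaces.
Consider pairs $(\varphi, t)$, where $\varphi \colon Y \to Y'$ is a based continuous map and $t \in M$.
We write $(\varphi, t) \equiv (\varphi', t')$ if there is an ideal $I$ such that
\[
\varphi \circ m t' = t m \circ \varphi' \qquad (m \in I).
\]
A pair is \emph{balanced} if $(\varphi, t) \equiv (\varphi, t)$.
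\end{defn}

\begin{lem}
The relation $\equiv$ is an equivalence relation on balanced pairs.
It is compatible with the composition $(\psi, u) \circ (\varphi, t) = (\psi\varphi, ut)$.
\end{lem}

\begin{proof}
In each step, choose one ideal $I$ on which all the assumed identities hold.
If $(\varphi, t) \equiv (\varphi', t') \equiv (\varphi'', t'')$ and $m, n \in I$, then
\[
\varphi (m t' n) t'' = t m \varphi' n t'' = t (m t' n) \varphi''.
\]
Since $It'I$ is an ideal, $\equiv$ is transitive.
Suppose that $(\varphi, t) \equiv (\varphi', t')$ and that both pairs are balanced.
For $m = m_1 t m_2 t' m_3$ with $m_1, m_2, m_3 \in I$, we have
\[
\varphi' m t = t' m_1 t m_2 \varphi' m_3 t = t' m_1 \varphi m_2 t' m_3 t = t' m \varphi.
\]
These elements $m$ form an ideal, so $\equiv$ is symmetric.
Finally, if $(\varphi, t) \equiv (\varphi', t')$ and $(\psi, u) \equiv (\psi', u')$, then
$\psi \varphi m u' t' = \psi t m u' \varphi' = u t m \psi' \varphi'$ for $m \in I$.
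\end{proof}

\begin{defn}
The \emph{Szymczak category} $\Sz_M$ has the based $M$-spaces as objects and the equivalence classes of balanced pairs as morphisms.
\end{defn}

The identity morphism is represented by $(\id, 1)$, and also by $(t, t)$ for any $t \in M$.

\begin{prop}\label{prop:Sz}
Let $M$ be commutative.
Then every morphism of $\Sz_M$ is represented by a pair $(\varphi, t)$ with $\varphi$ equivariant.
Two such pairs $(\varphi, t)$ and $(\varphi', t')$ are equivalent if and only if $\varphi t' m = \varphi' t m$ for some $m \in M$.
\end{prop}

\begin{proof}
Let $(\varphi, t)$ be balanced with ideal $I$, and take $c \in I$.
Then $(\varphi c t, t c t) \equiv (\varphi, t)$.
For $n \in M$, we have $(\varphi c t) n = \varphi (cn) t = t c n \varphi = n (\varphi c t)$, so $\varphi c t$ is equivariant.
For the second assertion, note that an identity $\varphi t' m = \varphi' t m$ persists on the ideal $mM$.
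\end{proof}

Hence, for $M = \N$ or $\Rp$, the full subcategory of compact Hausdorff spaces in $\Sz_M$ is the category used in \cite[\S\S 2 and 6]{Mor23}.

\section{Partial actions on sets}\label{sect:sets}

A \emph{partial action} on a set $X$ is a partial map $F \colon M \times X \partialto X$ such that the partial maps $f^t = F(t, {-})$ satisfy $f^1 = \id_X$ and $f^u f^t = f^{ut}$, domains included.
We write $f^{-t}(E)$ for the inverse image of $E$ under $f^t$.
A \emph{path} with word $(s_1, \dots, s_n)$ is a sequence $x_0, \dots, x_n$ with $x_k = f^{s_k}(x_{k-1})$.
Its \emph{length} is $n$, and its \emph{time} is the time of the word.

\begin{defn}
Let $F$ be a partial action on $X$, and let $E \subset X$.
\begin{enumerate}
\item For a word $w$, let $E_{[w]}$ be the set of starting points of paths in $E$ with word $w$. For $t \in M$, put
\[
E_t = \bigcap_{|w| = t} E_{[w]} = \bigcap_{s \,:\, t \in Ms} f^{-s}(E).
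\]
\item Let $F_E \colon M \times E \partialto E$ be the restriction of $F$ to $\{ (t,x) \mid x \in E_t \}$, and put $f_E^t = F_E(t, {-})$.
\item $E$ is \emph{convex} if $F_E$ is a partial action, i.e.\ if $E_1 = E$ and $E_{ut} = E_t \cap f^{-t}(E_u)$ for all $t, u \in M$.
\end{enumerate}
\end{defn}

The two descriptions of $E_t$ agree because $\Sigma$ generates $M$.
The inclusion
\begin{equation}\label{eq:divisor}
E_{ut} \subset E_t \cap f^{-t}(E_u)
\end{equation}
holds for every subset $E$.
If $M$ is $\N$, $\Rp$, or a free monoid, every subset is convex.
In the first two cases, $F_E$ is the induced dynamics of \cite{Mor23}.

\begin{lem}\label{lem:transfer}
Let $E, E' \subset X$, and let $I$ be an ideal such that $f^a(E_{ba}) \subset E'$ for all $a, b \in I$.
Then $f^a(E_{bta}) \subset E'_t$ for all $a, b \in I$ and $t \in M$.
\end{lem}

\begin{proof}
If $t = s's$, then $bta = (bs')(sa)$ with $bs', sa \in I$. Hence $f^{sa}(E_{bta}) \subset E'$.
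\end{proof}

\begin{defn}
An ideal $I$ is \emph{$(E, E')$-admissible} if $f^a(E_{ba}) \subset E'$ and $f^a(E'_{ba}) \subset E$ for all $a, b \in I$.
For $a, b, c$ in such an ideal, define $f_{E'E}^{(a,b,c)} \colon E \partialto E'$ to be the restriction of $f^{cba}$ to $E_{ba} \cap f^{-a}(E'_{cb})$.
\end{defn}

\begin{thm}\label{thm:identities}
Let $E, E', E''$ be convex subsets of $X$, and let $I$ be an ideal admissible for any two of them.
Let $a, b, c, a', b', c' \in I$, and put $t = cba$ and $t' = c'b'a'$.
\begin{enumerate}
\item $f_{EE}^{(a,b,c)} = f_E^{t}$.
\item $f_{E''E'}^{(a',b',c')} \circ f_{E'E}^{(a,b,c)} = f_{E''E}^{(ba,\, a'c,\, c'b')}$.
\item $f_{E'E}^{(a,b,c)} \circ f_E^{mt'} = f_{E'}^{tm} \circ f_{E'E}^{(a',b',c')}$ for every $m \in M$.
\end{enumerate}
\end{thm}

\begin{proof}
In each identity, the two sides are restrictions of the same partial map. We compare their domains.

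(1) By convexity, $E_{ba} \cap f^{-a}(E_{cb}) = E_a \cap f^{-a}(E_{cb}) = E_{cba}$.

(2) By the convexity of $E'$, the left side is defined at $x$ if and only if
\begin{equation}\label{eq:c1}
x \in E_{ba}, \qquad f^a(x) \in E'_{b'a'cb}, \qquad f^{a'cba}(x) \in E''_{c'b'}.
\end{equation}
The right side is defined at $x$ if and only if
\begin{equation}\label{eq:c2}
x \in E_{a'cba}, \qquad f^{ba}(x) \in E''_{c'b'a'c}.
\end{equation}
Assume \eqref{eq:c1}.
Lemma~\ref{lem:transfer}, applied to $b'(a'c)b$, gives $f^{ba}(x) \in E_{a'c} \cap E''_{a'c}$.
The convexity of $E$ and $E''$ then gives \eqref{eq:c2}.
Assume \eqref{eq:c2}.
Lemma~\ref{lem:transfer}, applied to $a'(cb)a$ and $c'(b'a')c$, gives $f^a(x) \in E'_{cb}$ and $f^{cba}(x) \in E'_{b'a'}$.
The convexity of $E'$ gives the middle condition of \eqref{eq:c1}, and the other two follow from \eqref{eq:divisor}.

(3) By convexity, the two sides are defined at $x$ under the respective conditions
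\begin{align}
x &\in E_{bamt'}, & f^{amt'}(x) &\in E'_{cb}; \label{eq:e1} \\
x &\in E_{b'a'}, & f^{a'}(x) &\in E'_{tmc'b'}. \label{eq:e2}
\end{align}
Assume \eqref{eq:e1}.
Since $bamt' = b(amc'b')a'$, Lemma~\ref{lem:transfer} gives $f^{a'}(x) \in E'_{amc'b'}$.
The convexity of $E'$ and \eqref{eq:divisor} give \eqref{eq:e2}.
Assume \eqref{eq:e2}.
Since $tmc'b' = c(bamc')b'$, Lemma~\ref{lem:transfer} gives $f^{b'a'}(x) \in E_{bamc'}$.
The convexity of $E$ and \eqref{eq:divisor} give \eqref{eq:e1}.
\end{proof}

\section{Continuous partial actions on topological spaces}\label{sect:spaces}

Let $X$ be a topological space, and let $F$ be a partial action on $X$ which is continuous on its domain.

\begin{defn}
Let $E \subset X$ be locally closed.
We give $E^+ = E \sqcup \{\ast\}$ the topology whose closed sets are the following:
\begin{itemize}
\item the subsets of $E$ that are closed in $X$;
\item the sets $A \cup \{\ast\}$ with $A$ closed in $E$.
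\end{itemize}
\end{defn}

Thus $E$ is an open subspace of $E^+$.
If $X$ is Hausdorff and $E$ is relatively compact, $E^+$ is the one-point compactification.
For a partial map $g \colon Z \times E \partialto E'$, let $g^+ \colon Z \times E^+ \to E'^+$ be its extension by $\ast$.

\begin{lem}\label{lem:continuity}
Let $Z$ be compact, let $E, E' \subset X$ be locally closed, and let $g \colon Z \times E \partialto E'$ be continuous with open domain.
Suppose that $g^{-1}(A)$ is closed in $Z \times X$ whenever $A \subset E'$ is closed in $X$.
Then $g^+$ is continuous.
\end{lem}

\begin{proof}
The inverse image of an open subset of $E'$ is open in $Z \times E$, hence in $Z \times E^+$.
Let $A \subset E'$ be closed in $X$.
Since $Z$ is compact, the projection $B \subset E$ of $g^{-1}(A)$ is closed in $X$, hence in $E^+$.
As $g^{-1}(A)$ is closed in $Z \times B$, it is closed in $Z \times E^+$.
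\end{proof}

\begin{defn}
A subset $E$ of $X$ is \emph{compactifiable} if it is locally closed and convex, and $F_E^+ \colon M \times E^+ \to E^+$ is continuous.
\end{defn}

In this case $E^+$ is a based $M$-space, and $\Dom F_E$ is open in $M \times E$.
We keep the term of \cite{Mor23}, although $E^+$ need not be compact here.

\begin{thm}\label{thm:comparison}
Let $E$ and $E'$ be compactifiable, and let $a, b, c$ belong to an $(E, E')$-admissible ideal.
Suppose that $f^b(E'_{cb}) \subset W$ for some $W \subset E$ that is closed in $X$.
Then $(f_{E'E}^{(a,b,c)})^+ \colon E^+ \to E'^+$ is continuous.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:continuity} with $Z$ a point.
The sets $E_{ba} \subset E$ and $E'_{cb} \subset E'$ are relatively open, and $f^a \colon E_{ba} \to E'$ is continuous.
Hence the domain is open in $E$.
Let $A \subset E'$ be closed in $X$.
The sets $A' = (f_{E'}^{cb})^{-1}(A)$ and $B = (f_E^{ba})^{-1}(W)$ are closed in $E'^+$ and $E^+$ and do not contain $\ast$, so they are closed in $X$.
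The inverse image of $A$ is $E_{ba} \cap f^{-a}(A')$.
By the assumption on $W$, it equals $B \cap f^{-a}(A')$.
This set is closed in $X$, because $f^a$ is defined and continuous on $B$.
\end{proof}

\begin{thm}\label{thm:construction}
Let $K \subset X$ be open with $\Sigma \times K \subset \Dom F$.
Let $U, W \subset K$, with $U$ open and $W$ closed in $X$.
Suppose that every path in $K$ with both ends in $U$ starts in $W_t$, where $t$ is its time.
Then there is a compactifiable subset $E$ with $U \subset E \subset W$.
\end{thm}

\begin{proof}
Let $P_0$ be the set of end points of paths in $K$ that start in $U$.
Let $V$ be the set of starting points of paths in $K$ that end in $U$.
Put $P = \overline{P_0}$ and $E = P \cap V$.
Since $V$ is open, $E$ is locally closed, and it contains $U$.
For $s \in \Sigma$, the map $f^s$ sends $P_0 \cap f^{-s}(K)$ into $P_0$.
As $K \cap f^{-s}(K)$ is open, $f^s$ sends $P \cap K \cap f^{-s}(K)$ into $P$.
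Consequently, every path in $K$ from $P$ to $V$ lies in $E$.

Consider a path in $K$ from $x \in P$ to $V$, with word $w$ and time $t$. We claim that
\begin{equation}\label{eq:claim}
x \in W_t \cap E_t.
\end{equation}
The set $O = K_{[w]} \cap f^{-t}(V)$ is an open neighbourhood of $x$.
For $x' \in O \cap P_0$, the path from $x'$ with word $w$ extends at both ends to a path in $K$ from $U$ to $U$.
The assumption and \eqref{eq:divisor} give $x' \in W_t$.
The set $W_t$ is closed, since each $W_{[w']}$ is closed. Thus $x \in W_t$.
Every path from $x$ with time $t$ therefore lies in $W \subset K$.
It goes from $P$ to $f^t(x) \in V$, so it lies in $E$.
This proves \eqref{eq:claim}.

Applying \eqref{eq:claim} to the empty word, we get $E \subset W$ and $E_1 = E$.
Applying it to a concatenation of two words, we see that $E$ is convex.
Applying it to one letter, we see that the restriction $g$ of $F_E$ to $\Sigma \times E$ has domain
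\[
\{ (s,x) \in \Sigma \times E \mid f^s(x) \in V \},
\]
which is open.
If $A \subset E$ is closed in $X$, then
\[
g^{-1}(A) = \{ (s,x) \in \Sigma \times (P \cap W) \mid f^s(x) \in A \},
\]
because $x \in K$ and $f^s(x) \in V$ imply $x \in V$.
This set is closed in $\Sigma \times X$.
By Lemma~\ref{lem:continuity}, $F_E^+$ is continuous on $\Sigma \times E^+$.

The multiplication map from the space of words of length at most $n$ onto $\Sigma^{\leqslant n}$ is a continuous surjection of compact Hausdorff spaces.
Its product with $\id_{E^+}$ is a closed surjection, hence a quotient map.
So $F_E^+$ is continuous on $\Sigma^{\leqslant n} \times E^+$.
Each point of $M$ has a neighbourhood contained in some $\Sigma^{\leqslant n}$, and the proof is complete.
\end{proof}

\section{The Conley index of isolated subsets}\label{sect:index}

Let $F$ be a continuous partial action on a topological space $X$.
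For the rest of the paper, we consider only subsets $S \subset X$ such that \emph{every neighbourhood of $S$ contains a closed neighbourhood of $S$}.
This holds if $X$ is regular and $S$ is compact, and also if $X$ is normal and $S$ is closed.
Unless stated otherwise, a neighbourhood is a neighbourhood of $S$.

\begin{defn}\label{defn:isolating}
\leavevmode
\begin{enumerate}
\item A neighbourhood $K$ is \emph{isolating} if, for every neighbourhood $W$, there is an ideal $I$ with $f^a(K_{ba}) \subset W$ for all $a, b \in I$.
If such a $K$ exists, $S$ is \emph{isolated}.
\item An \emph{index neighbourhood} is a compactifiable isolating neighbourhood.
\item $S$ is \emph{strongly isolated} if it has a neighbourhood $K$ with the following property.
For every neighbourhood $W$, there is an ideal $I$ with $M \smallsetminus I$ relatively compact, such that $W$ contains each point that is both the end of a path in $K$ with time in $I$ and the start of a path in $K$ with time in $I$.
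\end{enumerate}
\end{defn}

A neighbourhood $K$ as in (3) is isolating.
A neighbourhood contained in an isolating one is isolating.

\begin{thm}\label{thm:unique}
For any two index neighbourhoods $E$ and $E'$ of $S$, there is a canonical morphism $f_{E'E}^+ \colon E^+ \to E'^+$ in $\Sz_M$.
These morphisms satisfy
\[
f_{EE}^+ = \id, \qquad f_{E''E'}^+ \circ f_{E'E}^+ = f_{E''E}^+.
\]
In particular, they are isomorphisms.
\end{thm}

\begin{proof}
Choose a closed neighbourhood $W \subset E \cap E'$ and an ideal $I$ such that $f^a(E_{ba}) \cup f^a(E'_{ba}) \subset W$ for all $a, b \in I$.
Then $I$ is admissible.
For $a, b, c \in I$, the map $\varphi = (f_{E'E}^{(a,b,c)})^+$ is continuous by Theorem~\ref{thm:comparison}.
By Theorem~\ref{thm:identities}~(3), the pair $(\varphi, cba)$ is balanced and its class does not depend on $a, b, c \in I$.
Since any two ideals meet, the class does not depend on $W$ and $I$ either.
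We call it $f_{E'E}^+$.
To obtain the two identities, choose $W$ and $I$ for $E$, $E'$, and $E''$ at once, and apply Theorem~\ref{thm:identities}~(1) and (2).
\end{proof}

\begin{defn}
If $S$ has an index neighbourhood $E$, the object $E^+$ of $\Sz_M$ is the \emph{Conley index} of $S$.
\end{defn}

We turn to existence.

\begin{defn}\label{defn:coherent}
\leavevmode
\begin{enumerate}
\item $S$ is \emph{forward invariant} if $\Dom F$ is a neighbourhood of $M \times S$ and $F(M \times S) \subset S$.
\item $S$ is \emph{coherent} if, for every neighbourhood $W$, there is a neighbourhood $U$ such that every path in $U$ starts in $W_t$, where $t$ is its time.
\end{enumerate}
\end{defn}

Let $S$ be forward invariant and $W$ a neighbourhood.
By the tube lemma, $\bigcap_{t \in C} f^{-t}(W)$ is a neighbourhood for every relatively compact $C \subset M$.
In particular, each $W_{[w]}$ is a neighbourhood.

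\begin{thm}\label{thm:exist}
Let $S$ be forward invariant.
\begin{enumerate}
\item If $M$ is compactly presented and $S$ is strongly isolated, then the index neighbourhoods form a neighbourhood base for $S$.
\item Let $M$ be any time monoid and $S$ be isolated. Assume one of the following:
\begin{enumerate}[label = (\alph*)]
\item $S$ is strongly isolated.
\item Every ideal of $M$ contains a central element (e.g.\ $M$ is commutative).
\item The image of every neighbourhood under every $f^t$ is a neighbourhood.
\end{enumerate}
Then the index neighbourhoods form a neighbourhood base for $S$ if and only if $S$ is coherent.
\end{enumerate}
\end{thm}

Call a neighbourhood $K$ \emph{tight} (resp.\ \emph{strongly tight}) if, for every neighbourhood $W$, there is a neighbourhood $U$ such that every path in $K$ with both ends in $U$ lies in $W$ (resp.\ starts in $W_t$, where $t$ is its time).
Both properties pass to smaller neighbourhoods.

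\begin{lem}\label{lem:tight}
Suppose that $\Dom F$ is a neighbourhood of $\Sigma \times S$.
\begin{enumerate}
\item If $S$ has a strongly tight neighbourhood, then the compactifiable neighbourhoods form a neighbourhood base for $S$.
\item Let $M$ be compactly presented with constant $\ell$, and let $K$ be tight.
Suppose that some neighbourhood $N$ satisfies $N_{[w]} \subset K_{[w']}$ for all words $w, w'$ of length at most $\ell$ with $|w| = |w'|$.
Then $K$ is strongly tight.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Shrink the strongly tight neighbourhood $K$ so that it is open and $\Sigma \times K \subset \Dom F$.
Given a closed neighbourhood $W \subset K$, choose the corresponding $U$ to be open and contained in $K$.
Then apply Theorem~\ref{thm:construction}.

(2) Let $W \subset N \cap K$ be a neighbourhood, and choose $U$ by tightness.
A path in $K$ with both ends in $U$ lies in $W \subset N$.
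Applying a move to its word therefore produces another path in $K$ with the same ends.
By induction on the number of moves, every word with the same time $t$ gives a path in $W$ from the same starting point.
That point thus lies in $W_t$.
\end{proof}

\begin{lem}\label{lem:necessary}
Let $S$ be forward invariant and $E$ a compactifiable neighbourhood.
Then there is a neighbourhood $U$ such that every path in $U$ starts in $E_t$, where $t$ is its time.
\end{lem}

\begin{proof}
The set $\Dom F_E$ is open in $M \times E$ and contains $\Sigma \times S$.
By the tube lemma, some neighbourhood $U \subset E$ satisfies $U \subset E_s$ for all $s \in \Sigma$.
The assertion follows from the convexity of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The `only if' part of (2) follows from Lemma~\ref{lem:necessary}.
For the remaining assertions, it suffices by Lemma~\ref{lem:tight}~(1) to find a strongly tight neighbourhood.

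Suppose first that $S$ is strongly isolated, and let $K$ be as in Definition~\ref{defn:isolating}~(3).
We show that $K$ is tight.
Given $W$, take the corresponding ideal $I$ and a word $w$ with $|w| \in I$. Put
\[
U = K_{[w]} \cap \bigcap_{t \notin I} f^{-t}(W).
\]
Let $y$ be a point on a path in $K$ with both ends in $U$, and let $a$ be the time of the part preceding $y$.
If $a \notin I$, then $y \in W$ by the choice of $U$.
If $a \in I$, prolong the path in $K$ by $w$.
The part following $y$ then has time in $I$, so again $y \in W$.

In the situation of (1), Lemma~\ref{lem:tight}~(2) applies with $N = \bigcap_{t \in \Sigma^{\leqslant \ell}} f^{-t}(K)$, so $K$ is strongly tight.
If $S$ is coherent, every tight neighbourhood is strongly tight by the definitions. This settles (2) in case (a).

For cases (b) and (c), let $S$ be coherent and let $L$ be an isolating neighbourhood.
Choose a neighbourhood $K$ such that every path in $K$ with time $t$ starts in $L_t$.
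We show that $K$ is strongly tight.
Given $W$, choose a neighbourhood $N \subset K$ such that every path in $N$ with time $t$ starts in $W_t$.
By Lemma~\ref{lem:transfer}, there is an ideal $I$ with
\begin{equation}\label{eq:ctc}
f^c(L_{ctc}) \subset N_t \qquad (c \in I,\ t \in M).
\end{equation}
Fix $c \in I$ and a word $w$ with time $c$. In case (b), take $c$ to be central.

In case (b), put $U = N_{[ww]}$, where $ww$ is the concatenation.
Consider a path in $K$ from $x \in U$ to $U$, with word $w'$ and time $t$.
Prolonging it by $ww$ gives $x \in L_{cct} = L_{ctc}$.
By \eqref{eq:ctc}, $f^c(x) \in N_t$.
Hence the path from $x$ that follows $w$ and then $w'$ lies in $N$.
Thus $x \in W_{tc} = W_{ct} \subset W_t$.

In case (c), put $U = K_{[w]} \cap f^c(K_{[w]})$.
A path in $K$ from $x \in U$ to $U$ with time $t$ extends at both ends to a path in $K$ with time $ctc$.
Its starting point $x' \in L_{ctc}$ satisfies $f^c(x') = x$.
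By \eqref{eq:ctc}, $x \in N_t \subset W_t$.
\end{proof}

\begin{rmk}\label{rmk:classical}
Let $M$ be $\N$ or $\Rp$, written additively, and let $X$ be locally compact Hausdorff.
Let $S$ be an isolated invariant subset in the sense of \cite{Mor23}, and $K$ the closure of an isolating neighbourhood in that sense.
Then $S$ is forward invariant, and the compact sets $f^a(K_{a+b})$ decrease to $S$.
Hence $K$ is isolating in our sense.
Moreover, the neighbourhood $\bigcap_{0 \leqslant s \leqslant 1} f^{-s}(K)$ satisfies Definition~\ref{defn:isolating}~(3), because a path in it interpolates to an orbit segment in $K$.
For relatively compact sets, the two notions of compactifiability agree by \cite[Props.~4.4 and 8.5]{Mor23}.
The comparison maps are given by the same formula.
In view of Proposition~\ref{prop:Sz}, Theorems~\ref{thm:unique} and \ref{thm:exist}~(1) thus contain the construction of the Conley index in \cite{Mor23}.
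\end{rmk}

The next three examples show that the hypotheses of Theorem~\ref{thm:exist} cannot be omitted.

\begin{ex}\label{ex:two-three}
In (1), `strongly isolated' cannot be replaced by `isolated'.
Let $\N^2$ act on $\R$ by $f^{(i,j)}(x) = 2^i 3^{-j} x$.
The set $S = \{0\}$ is isolated for the action, and even for each single map $f^t$ with $t \neq 0$.
Suppose that $E$ is an index neighbourhood.
Take $U$ as in Lemma~\ref{lem:necessary} and $x > 0$ with $[0,x] \subset U$.
Dividing $n$ times by $3$ and then multiplying $n$ times by $2$ gives a path in $U$.
Hence $x \in E_t$ for all $t$.
Since $E$ is isolating, $f^a(x) \leqslant 1$ for all $a$ in some ideal, which is absurd.
So $S$ has no index neighbourhood.
\end{ex}

\begin{ex}\label{ex:presentation}
In (1), `compactly presented' cannot be omitted.
Put $n_j = j^2 + 3j$, and let $M$ be generated by $\Sigma = \{\alpha, \beta, \gamma\}$ with relations $\alpha^{n_i}\gamma = \beta^{n_i}\gamma$ $(i \geqslant 1)$.
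Let $J = \{1, 2, \dots, \infty\}$ be the one-point compactification of the positive integers, and put
\[
X = \{p\} \sqcup (\Z \times J) \sqcup \{ u_{j,k} \mid 1 \leqslant j < \infty,\ -1 \leqslant k \leqslant n_j \}.
\]
Define a height by $\eta(p) = \infty$, $\eta(r,j) = r$, and $\eta(u_{j,k}) = j$.
We declare $\Z \times J$ to be an open subspace, the points $u_{j,k}$ to be isolated, and the sets $\{\eta \geqslant R\}$ $(R \in \Z)$ to form a neighbourhood base at $p$.
These sets are compact, so $X$ is a countable locally compact Hausdorff space.

Each generator fixes $p$ and sends $x \neq p$ to $(\eta(x) - 1, \infty)$, with the following exceptions, where $j < \infty$:
\begin{itemize}
\item $\gamma u_{j,-1} = u_{j,0}$.
\item $\alpha u_{j,k} = u_{j,k+1}$ for $0 \leqslant k < n_j$.
\item $\beta u_{j,k} = u_{j,k+1}$ for $0 \leqslant k < n_{j-1}$, and $\beta u_{j,n_{j-1}} = (j,j)$.
\item $\beta(r,j) = (r-1,j)$ for $r \neq -j$, and $\beta(-j,j) = u_{j,n_j}$.
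\end{itemize}
These maps are continuous.
Since $n_j - n_{j-1} = 2j+2$, we have $\alpha^k u_{j,0} = \beta^k u_{j,0}$ unless $n_{j-1} < k < n_j$.
Apart from the points $u_{j,0}$, the image of $\gamma$ lies in $\{p\} \cup (\Z \times \{\infty\})$.
This set is preserved by $\alpha$ and $\beta$, which agree on it.
Hence the relations hold.

The length of a path in $\{\eta \geqslant 0\}$ starting at $x \neq p$ is bounded in terms of $\eta(x)$.
As the relations preserve length, $\{p\}$ is strongly isolated.
The path from $u_{j,-1}$ given by $\alpha^{n_j}\gamma$ lies in $\{\eta \geqslant j\}$, whereas the one given by $\beta^{n_j}\gamma$ passes through $(-j,j)$.
By Lemma~\ref{lem:necessary}, a compactifiable neighbourhood of $p$ contains $(-j,j)$ for all large $j$.
So it is never relatively compact.
\end{ex}

\begin{ex}
In (2), coherence is not sufficient if (a), (b), and (c) all fail.
Let the free monoid on two letters act on $\R$ by $x \mapsto 0$ and $x \mapsto 2x$.
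Then $\{0\}$ is isolated and coherent.
Let $E$ be a compactifiable neighbourhood.
The first generator forces $E$ to be closed in $\R$.
Then $\{ x \in E \mid 2x \in E \}$ is open and closed in $E$, so the component of $0$ in $E$ is stable under doubling.
Hence $E = \R$.
\end{ex}

\section{Homogeneous presentations}\label{sect:homogeneous}

In this section, $M$ is a discrete monoid given by a finite generating set $\Sigma$ and finitely many relations between words of equal length.
Free monoids, free commutative monoids, and Artin monoids of finite rank are examples.
Each element of $M$ has a degree, and $E_s = E \cap f^{-s}(E)$ for $s \in \Sigma$.
No forward invariance is assumed here.

\begin{defn}
For $K \subset X$, let $\Inv(K)$ be the set of points lying on a path in $K$ that is infinite in both directions.
\end{defn}

\begin{thm}\label{thm:homogeneous}
Let $X$ be locally compact Hausdorff.
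Let $K$ be a compact subset with $\Sigma \times K \subset \Dom F$, and suppose that $S = \Inv(K)$ lies in the interior $K^\circ$.
Then $S$ is compact, and the following conditions are equivalent:
\begin{enumerate}[label = (\roman*)]
\item $S$ is convex.
\item $S$ has an index neighbourhood contained in $K$.
\item The index neighbourhoods form a neighbourhood base for $S$.
\end{enumerate}
In particular, they always hold if $M$ is free.
\end{thm}

\begin{proof}
For $A \subset K$, put
\[
R(A) = K \cap \bigcup_{s \in \Sigma} f^s(A), \qquad L(A) = K \cap \bigcup_{s \in \Sigma} f^{-s}(A).
\]
Both operations preserve compactness and commute with directed intersections of compact sets.
Hence $K^- = \bigcap_n R^n(K)$ and $K^+ = \bigcap_n L^n(K)$ satisfy $R(K^-) = K^-$ and $L(K^+) = K^+$.
It follows that $S = K^- \cap K^+$, so $S$ is compact.
Every neighbourhood of $S$ contains $R^n(K) \cap L^n(K)$ for some $n$.
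The elements of degree at least $n$ form an ideal, so $K$ is isolating.

We show that $K$ is tight.
Let $W$ be an open neighbourhood, and choose $n$ with $R^n(K) \cap L^n(K) \subset W$.
For every $k$, we have $R^k(S) \cap K^+ \subset S$.
By compactness, there are a compact neighbourhood $U \subset K$ and $m \geqslant n$ such that $R^k(U) \cap L^m(K) \subset W$ for all $k < n$.
The same inclusion holds for $k \geqslant n$ by the choice of $n$.
Each point of $S$ starts a path of length $m$ in $S \subset K^\circ$, so $L^m(K)$ is a neighbourhood.
We may thus assume $U \subset L^m(K)$.
Every point on a path in $K$ from $U$ to $U$ then lies in some $R^k(U) \cap L^m(K)$, hence in $W$.

(i)~$\Rightarrow$~(iii):
Let $w$ and $w'$ be words with the same time.
By convexity, $S_{[w]} \subset S_{[w']}$, and the latter is contained in the open set $(K^\circ)_{[w']}$.
The set $S_{[w]}$ is the directed intersection of the compact sets $N_{[w]}$, where $N \subset K$ runs over the compact neighbourhoods.
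Hence $N_{[w]} \subset K_{[w']}$ for some $N$.
There are finitely many words of bounded length, so Lemma~\ref{lem:tight} applies.

(iii)~$\Rightarrow$~(ii) is immediate.

(ii)~$\Rightarrow$~(i):
Let $E \subset K$ be an index neighbourhood, and let $x \in S_t \cap f^{-t}(S_u)$.
Then $x \in E_{ut}$.
So every path from $x$ with time $ut$ lies in $K$ and has both ends in $S$.
It extends to a path in $K$ that is infinite in both directions, and hence lies in $S$.
Thus $x \in S_{ut}$. Also $S_1 = S$, since only the empty word has time $1$.
\end{proof}

\section{The Conley index and local conjugacy}\label{sect:complete}

The following result shows that passing to $\Sz_M$ loses no local information about an action by homeomorphisms.

\begin{thm}\label{thm:complete}
Let $F$ and $G$ be continuous actions of $M$ by homeomorphisms on Hausdorff spaces $X$ and $X'$.
Let $S \subset X$ and $S' \subset X'$ satisfy $f^t(S) = S$ and $g^t(S') = S'$ for all $t$, and suppose that both have a base of index neighbourhoods.
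Then the following conditions are equivalent:
\begin{enumerate}[label = (\roman*)]
\item The Conley indices of $S$ and $S'$ are isomorphic in $\Sz_M$.
\item There is a homeomorphism $h$ between open neighbourhoods of $S$ and $S'$ such that $h(S) = S'$ and, on one neighbourhood of $S$, $h f^s = g^s h$ for all $s \in \Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)~$\Rightarrow$~(i):
Choose a closed neighbourhood $W$ on which the identities hold, so small that $h(W)$ is closed in $X'$ and isolating.
Let $E \subset W$ be an index neighbourhood.
Then $h$ maps the paths in $E$ bijectively to the paths in $h(E)$, and induces an equivariant homeomorphism $E^+ \to h(E)^+$.
In particular, $h(E)$ is an index neighbourhood of $S'$.

(i)~$\Rightarrow$~(ii):
Let $(\varphi, t) \colon E^+ \to E'^+$ and $(\psi, u) \colon E'^+ \to E^+$ represent mutually inverse morphisms.
There is an ideal $I$ such that
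\[
\varphi \circ mt = tm \circ \varphi, \qquad \psi\varphi \circ m = utm \qquad (m \in I).
\]
Since $f^m(E_m)$ is a neighbourhood of $S$, the second identity gives $\psi\varphi = f^{ut}$ near $S$.
Hence $A = \varphi(S)$ does not contain $\ast$.
By the first identity, the action of $a = tm$ on $E'^+$ maps $A$ onto $A$, so $A \subset g^a(E'_{aa})$.
We can take $a$ in any prescribed ideal.
Since $E'$ is isolating, $A$ lies in every neighbourhood of $S'$, i.e.\ $A \subset S'$.
Likewise, $\psi(S') \subset S$.

Define $h = (g^t)^{-1}\varphi$ near $S$ and $k = (f^u)^{-1}\psi$ near $S'$.
Fix $m \in I$, and apply the first identity to $m$ and to $sm$ for $s \in \Sigma$.
Since $\Sigma$ is compact, on one neighbourhood of $S$ we get
\[
h f^{mt} = g^{mt} h, \qquad h f^s f^{mt} = g^s g^{mt} h \qquad (s \in \Sigma).
\]
Cancelling the homeomorphism $f^{mt}$ gives $h f^s = g^s h$ near $S$, uniformly in $s$.
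The same holds for $k$.
Near $S$, we therefore have $f^{ut} = \psi\varphi = f^u k g^t h = f^{ut} k h$, so $kh = \id$.
Similarly, $hk = \id$ near $S'$.
\end{proof}

\part{The commutative case}

\section{Commuting maps and semiflows}\label{sect:commuting}

Let $M = T_1 \times \dots \times T_d$, where each $T_i$ is $\N$ or $\Rp$.
We write $M$ additively and order it coordinatewise, so that $E_t = \bigcap_{0 \leqslant s \leqslant t} f^{-s}(E)$.
Let $e_1, \dots, e_d$ be the standard basis, and put $\one = e_1 + \dots + e_d$ and
\[
\Sigma = \{ h e_i \mid 1 \leqslant i \leqslant d,\ h \in T_i \cap [0,1] \}.
\]
A continuous partial action $F$ of $M$ is the same thing as a family of commuting continuous partial actions $F_i$ of the $T_i$.

\begin{defn}
A \emph{joint index neighbourhood} of $S$ is an index neighbourhood $E$ for every $F_i$ such that the $d$ induced actions on $E^+$ commute.
\end{defn}

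\begin{rmk}
A joint index neighbourhood $E$ is an index neighbourhood for $F$.
Indeed, the $d$ actions combine to a continuous action of $M$ on $E^+$, under which $t$ sends $x$ to a point other than $\ast$ exactly when $x \in E_t$.
Isolation for $F$ follows from that for $F_1$, using the ideals $ne_1 + M$.
Hence Theorem~\ref{thm:unique} applies to the whole commuting family.
\end{rmk}

For $K \subset X$ and $n \in \N$, put
\[
K(i,j,n) = K_{ne_i} \cap f^{ne_j}(K_{ne_j}), \qquad
K_i^+ = \bigcap_n K_{ne_i}, \qquad K_j^- = \bigcap_n f^{ne_j}(K_{ne_j}).
\]
The sets $K(i,j,n)$ decrease as $n$ grows, and their intersection is $K_i^+ \cap K_j^-$.

\begin{thm}\label{thm:commuting}
Let $S$ be forward invariant. Then the following conditions are equivalent:
\begin{enumerate}[label = (\roman*)]
\item $S$ has a joint index neighbourhood.
\item The joint index neighbourhoods form a neighbourhood base for $S$.
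\item There is a neighbourhood $K$ such that, for every neighbourhood $W$, some $n$ satisfies $K(i,j,n) \subset W$ for all $i, j$.
\item $S$ is strongly isolated for $F$.
\end{enumerate}
If $X$ is locally compact Hausdorff and $S$ is compact, they are also equivalent to the following:
\begin{enumerate}[label = (\roman*), start = 5]
\item Some compact neighbourhood $K$ satisfies $K_i^+ \cap K_j^- \subset S$ for all $i, j$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)~$\Rightarrow$~(i) is immediate.

(i)~$\Rightarrow$~(iii):
Let $E$ be a joint index neighbourhood, and let $\Phi_i$ be the time-one map of the $i$-th action on $E^+$.
Given $W$, choose $k$ with $E(j,j,k) \subset W$ for all $j$.
Then choose $n \geqslant k$ such that $f^{ne_i}(E_{2ne_i})$ lies in the neighbourhood $\bigcap_j E_{ke_j}$ for all $i$.
Let $y \in E(i,j,2n)$.
We have $\Phi_i^n \Phi_j^k(y) = \Phi_j^k \Phi_i^n(y) \neq \ast$, so $\Phi_j^k(y) \neq \ast$.
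Thus $y \in E(j,j,k) \subset W$.

(iii)~$\Rightarrow$~(ii) and (iv):
We first show that $S$ is coherent.
Let $W \subset K$ be a neighbourhood.
Choose $n$ with $K(i,j,n) \subset W_{\one}$ for all $i, j$, and put $U = W_{(n+1)\one}$.
We claim that every path in $U$ with time $t$ starts in $W_{t + n\one}$.
This is clear for the empty word.
Assume it for a path in $U$ from $x$ with time $t$, and add a letter $he_j$.
We must show that $f^s(x)$ is defined and lies in $W$ for $0 \leqslant s \leqslant t + he_j + n\one$.
By the induction hypothesis, we may assume $s_j > t_j + n$.

If $s \geqslant t$, then $s - t \leqslant (n+1)\one$, and the assertion follows from $f^t(x) \in U$.
Otherwise, $s_i < t_i$ for some $i \neq j$.
Let $s'$ be obtained from $s$ by replacing $s_j$ with $t_j + n$. Then
\[
0 \leqslant s' - ne_j, \qquad s' + ne_i \leqslant t + n\one.
\]
The induction hypothesis gives $f^{s'}(x) \in K(i,j,n) \subset W_{\one}$.
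Since $0 \leqslant s - s' \leqslant \one$, we get $f^s(x) \in W$.
The claim follows, and $S$ is coherent.

Choose a neighbourhood $K'$ such that every path in $K'$ with time $t$ starts in $K_t$.
Given $W$, take $n$ as in (iii).
The ideal $I = \{ t \mid \max_i t_i \geqslant n \}$ has bounded complement.
Suppose that $y$ is the end of a path in $K'$ from $x$ with time $a \in I$, and the start of a path in $K'$ with time $b \in I$.
Then $x \in K_{a+b}$.
If $a_j \geqslant n$ and $b_i \geqslant n$, it follows that $y \in K(i,j,n) \subset W$.
This proves (iv).

By Theorem~\ref{thm:exist}~(2), the index neighbourhoods for $F$ contained in $K$ form a base.
Each of them is compactifiable for every $F_i$, with commuting induced actions.
It is isolating for $F_i$ by (iii) with $j = i$.
This proves (ii).

(iv)~$\Rightarrow$~(iii):
An ideal with bounded complement contains all $ne_i$ for large $n$.
A point of $K(i,j,n)$ ends a path in $K$ with time $ne_j$ and starts one with time $ne_i$.

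(iii)~$\Leftrightarrow$~(v):
Both conditions pass to smaller neighbourhoods.
We may thus assume that $K$ is compact and $\Sigma \times K \subset \Dom F$.
The sets $K(i,j,n)$ are then compact and decrease to $K_i^+ \cap K_j^-$, which gives the equivalence.
\end{proof}

\section{Chambers}\label{sect:chambers}

Let $\Z^d$ act by homeomorphisms $f^t$ on a locally compact Hausdorff space $X$.
Let $S$ be a compact invariant subset which is \emph{locally maximal}, i.e.\ $S = \bigcap_{t \in \Z^d} f^t(K)$ for some compact neighbourhood $K$.
We fix such a $K$.
Local maximality is automatic if $S$ is isolated for at least one $f^t$.

\begin{defn}
Let $\mathcal{V}$ be the set of unit vectors $v \in \R^d$ with the following property.
For every neighbourhood $W$, there is $x \notin S$ such that $f^t(x) \in W$ whenever $\langle v, t \rangle \leqslant 0$.
The \emph{chambers} of $S$ are the connected components of $\R^d \smallsetminus \bigcup_{v \in \mathcal{V}} v^\perp$.
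\end{defn}

\begin{lem}\label{lem:limit}
Let $v$ be a unit vector, and let $(y_n)$ be a sequence in $X \smallsetminus K$.
Suppose that, for each $s \in \Z^d$ with $\langle v, s \rangle < -1$, we have $f^s(y_n) \in K$ for all large $n$.
Then $v \in \mathcal{V}$.
\end{lem}

\begin{proof}
The sequence eventually lies in a compact set $f^{-s}(K)$, so it has a cluster point $y$.
Then $y \notin S$, and $f^s(y) \in K$ whenever $\langle v, s \rangle < -1$.
By compactness, a given neighbourhood $W$ contains $\bigcap_{\|s\| \leqslant R} f^{-s}(K)$ for some $R$.
Take $x = f^u(y)$ with $\langle v, u \rangle < -1 - R$.
\end{proof}

\begin{thm}\label{thm:chambers}
The set $\mathcal{V}$ is closed, and the chambers are open convex cones.
For $t_1, \dots, t_k \in \Z^d$, the set $S$ has a joint index neighbourhood for $f^{t_1}, \dots, f^{t_k}$ if and only if $t_1, \dots, t_k$ lie in one chamber.
\end{thm}

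\begin{proof}
Let $v_n \in \mathcal{V}$ converge to $v$, and let $x_n \notin S$ be as in the definition for $v_n$ and $W = K$.
The number
\[
r_n = \inf \{ \langle v_n, u \rangle \mid f^u(x_n) \notin K \}
\]
is finite.
Choose $u_n$ with $y_n = f^{u_n}(x_n) \notin K$ and $\langle v_n, u_n \rangle < r_n + 1$.
Lemma~\ref{lem:limit} gives $v \in \mathcal{V}$.
So $\mathcal{V}$ is compact, and the union of the hyperplanes is closed.
Two points $t, t'$ lie in one chamber exactly when $\langle v, t \rangle \langle v, t' \rangle > 0$ for all $v \in \mathcal{V}$.
This proves the first assertion.

Call a pair $(t, t')$ in $\Z^d$ \emph{bad} if, for every neighbourhood $W$, there is $x \notin S$ with $f^{mt}(x), f^{-mt'}(x) \in W$ for all $m \in \N$.
By Theorem~\ref{thm:commuting}~(v), a joint index neighbourhood exists if and only if no pair $(t_i, t_j)$ is bad.
If $v \in \mathcal{V}$ and $\langle v, t \rangle \leqslant 0 \leqslant \langle v, t' \rangle$, then $(t, t')$ is bad.
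It remains to show that a bad pair $(t, t')$ satisfies $\langle v, t \rangle \langle v, t' \rangle \leqslant 0$ for some $v \in \mathcal{V}$.

Put $L = \Rp\, t \cup \Rp (-t')$.
For $n \geqslant 1$, apply badness to the intersection of the sets $f^{-s}(K)$ with $\|s\| \leqslant n + \|t\| + \|t'\|$.
We obtain $x_n \notin S$ such that
\[
n \leqslant \rho_n = \inf \{ \dist(u, L) \mid f^u(x_n) \notin K \} < \infty.
\]
Choose $u_n$ with $y_n = f^{u_n}(x_n) \notin K$ and $d_n = \dist(u_n, L) < \rho_n + 1$.
Let $l_n$ be a point of $L$ nearest to $u_n$, and put $v_n = (u_n - l_n)/d_n$.
If $l_n \neq 0$, then $v_n$ is orthogonal to $t$ or to $t'$.
If $l_n = 0$, then $\langle v_n, t \rangle \leqslant 0 \leqslant \langle v_n, t' \rangle$.
After passing to a subsequence, $v_n$ thus converges to a unit vector $v$ with $\langle v, t \rangle \langle v, t' \rangle \leqslant 0$.
If $\langle v, s \rangle < -1$, then, since $d_n \to \infty$,
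\[
\dist(u_n + s, L) \leqslant \| d_n v_n + s \| = d_n + \langle v, s \rangle + o(1) < \rho_n
\]
for large $n$.
Hence $f^s(y_n) \in K$ for large $n$, and $v \in \mathcal{V}$ by Lemma~\ref{lem:limit}.
\end{proof}

\begin{ex}
The action in Example~\ref{ex:two-three} extends to $\Z^2$.
It has two chambers, separated by the line $i \log 2 = j \log 3$.
This line contains no nonzero lattice point, which is why every nonzero element isolates $\{0\}$.
The two generators lie on opposite sides of it.
\end{ex}

\end{document}
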